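\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{A Short Existence Proof for Graphon McKean--Vlasov SDEs of Nemytskii-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
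We give a short proof of the theorem of Grube, Pang and R\"ockner on the existence of weak solutions to graphon McKean--Vlasov SDEs whose drift depends pointwise on the time marginal densities. It applies the Schauder--Tychonoff theorem to the probability flux, in the weak-$*$ topology of $L^\infty$. No approximation scheme is used, and no regularity estimate in time, space or the label. The same proof allows arbitrary initial laws, bounded drifts that are only continuous in the density, and all absolutely continuous interaction kernels. We also deduce that the solutions are strong and, for Lipschitz dependence on the density and bounded initial densities, pathwise unique in every dimension.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
This paper concerns the following system, indexed by labels $u\in I:=[0,1]$:
\begin{equation}\label{GMVSDE}\tag{GMVSDE}
\begin{cases}
dX^u_t=b\big(t,X^u_t,(Kp)^u_t(X^u_t)\big)\,dt+\sqrt2\,dW^u_t,& t\in[0,T],\\
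\sL_{X^u_t}(dx)=p^u_t(x)\,dx,& t\in(0,T].
\end{cases}
\end{equation}
The $W^u$ are essentially pairwise independent (e.p.i.) Wiener processes in $\R^d$, the drift $b:[0,T]\times\R^d\times\R\to\R^d$ is Borel, and
\[
(Kp)^u_t(x):=\int_I p^v_t(x)\,K(u,dv).
\]
Here $K$ is a kernel on $I$: each $K(u)=K(u,\cdot)$ is a finite nonnegative measure, and $u\mapsto K(u,A)$ is Borel for every Borel set $A$. The basic example comes from a graphon $G:I^2\to[0,1]$ with positive degrees,
\begin{equation}\label{eq.graphon}
K(u,dv)=\frac{G(u,v)\,dv}{\int_I G(u,v')\,dv'}.
\end{equation}
Such systems are the expected limits of moderately interacting particles on large dense graphs, see \cite{GPR,Djete}. The associated Fokker--Planck system is
\begin{equation}\label{GFPE}\tag{GFPE}
\partial_tp^u_t=\Delta p^u_t-\operatorname{div}\big(b(t,\cdot,(Kp)^u_t)\,p^u_t\big),\qquad u\in I.
\end{equation}
The drift is discontinuous in the law for the usual topologies on measures, and the noise has no smoothing effect in $u$. These are the two obstacles to an existence proof.

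\subsection{Goals of this paper}
The main theorem of Grube, Pang and R\"ockner \cite[Theorem~3.2]{GPR} gives a weak solution to \eqref{GMVSDE} for bounded initial densities, a bounded drift that is H\"older continuous in its last variable, and a kernel satisfying Condition (H2) below. Their proof starts from an Euler scheme. It needs Gaussian and H\"older bounds for the scheme, and a long estimate of its dependence on the label, closed by a discrete Gronwall lemma. The limit is then obtained through the Arzel\`a--Ascoli, Prokhorov and Skorokhod theorems and Veretennikov's uniqueness theorem.

Our goal is to prove this theorem without any of these steps. We take as unknown the flux $j=b(\cdot,\cdot,Kp)\,p$, from which the density is recovered through the heat kernel $g$:
\[
p^u_t=g_t*\nu_0^u-\int_0^t\nabla g_{t-s}*j^u_s\,ds .
\]
If $K(u)$ has a density, then the single number $(Kp)^u_t(x)$ is a constant plus the integral of $j$ against a fixed function of time, space and label. Weak convergence of $j$ therefore gives \emph{pointwise} convergence of $Kp$, and so of the drift. The new flux is the product of this drift and the weakly convergent factor $p$, so it converges weakly. Thus the natural fixed point map is weakly continuous, and the only compactness needed is the Banach--Alaoglu theorem.

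The complete proof occupies Sections~\ref{sec.fixed} and~\ref{sec.weak}. It gives a more general statement at no extra cost (Theorem~\ref{thm.weak}). Being a fixed point argument, it says nothing about convergence of the Euler scheme. We also recover the strong existence and pathwise uniqueness results \cite[Theorem~3.3, Corollary~3.5]{GPR}. The separate uniqueness theorem of \cite{GPR} for nonlinear diffusion terms is not treated here.

\subsection{Literature}
To our knowledge, \cite{GPR} contains the only earlier proof of the theorem. It builds on the Euler scheme of Hao, R\"ockner and Zhang \cite{HRZ} for a single equation. The elementary bounds \eqref{eq.heat}, and the derivation of Duhamel's formula from It\^o's formula, are used as in \cite{HRZ}. Wang \cite{Wang} solves a single equation by a fixed point method when the drift is Lipschitz in the density, and \cite{GPR} remarks that this method could be adapted to graphons. Djete \cite{Djete} treats mean field games with a random label and a graphon-weighted density through a fixed point problem for density flows. There the drift is Lipschitz in the density and continuous in space.

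Several ingredients of our proof are well known. Solving the Fokker--Planck equation first and then freezing the coefficients is the strategy of Barbu and R\"ockner \cite{BR}. In place of their superposition principle we use uniqueness for the linear equation, as do Issoglio and Russo \cite{IR}. The Schauder--Tychonoff theorem is a standard tool for McKean--Vlasov equations, see e.g.\ \cite{Zhao}, and it is applied to densities in a weak topology in \cite{BRS}, for stationary equations. Exponential weights in time are Bielecki's device. Section~\ref{sec.strong} is a special case of the Yamada--Watanabe theorem with parameters, due to Kallenberg \cite{Kallenberg}. The probabilistic framework, including the use of Theorem~\ref{thm.SZ} to assemble the labels, is that of \cite{GPR}. Our contribution is the choice of unknown and topology in Proposition~\ref{prop.fixed}, together with the reduction in Lemma~\ref{lem.kernel}.

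\subsection{Structure of the paper}
Section~\ref{sec.def} fixes the solution concepts and Section~\ref{sec.main} states the results. Section~\ref{sec.fixed} constructs the densities. Sections~\ref{sec.weak}, \ref{sec.strong} and~\ref{sec.unique} prove weak existence, strong existence and uniqueness. The appendices state the classical theorems that we quote.

\subsection{Notation}
We put $E:=(0,T]\times\R^d\times I$, with Lebesgue measure, and write $f^u_t(x)$ for $f(t,x,u)$. Convolutions act on $x$, and the convolution of two vector fields includes the scalar product. The heat kernel is $g_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$. We write $\langle\mu,\varphi\rangle:=\int\varphi\,d\mu$ and $\|\mu\|_\TV:=\sup_{|\varphi|\le1}\langle\mu,\varphi\rangle$. Further, $\sC:=C([0,T];\R^d)$, $\sC_0$ is the subspace of paths starting at $0$, and $P^W$ is Wiener measure on $\sC_0$. An \emph{initial condition} is a Borel map $I\ni u\mapsto\nu_0^u\in\sP(\R^d)$, and $\bar\nu_0(dx,du):=\nu_0^u(dx)\,du$.

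\section{Definition of solutions to (GMVSDE) and (GFPE)}\label{sec.def}
The definitions are those of \cite[Section~2]{GPR} for a bounded drift and the diffusion coefficient $\sqrt2\,1_{d\times d}$. Our $K$ is their $\tilde K_1$; their second kernel plays no role in this case. Fubini extensions are recalled in Appendix~\ref{app.fubini}. Families that agree for $\lambda$-a.e.\ label are identified.

\subsection{Solutions to (GMVSDE)}
\begin{definition}[Weak solution]\label{def.weak}
A weak solution with initial condition $(\nu_0^u)$ consists of a Fubini extension $(I\times\Omega,\sI\boxtimes\sF,\lambda\boxtimes\P)$, with $\lambda$ extending Lebesgue measure, of filtrations $(\sF^u_t)$ satisfying the usual conditions, and of a measurable map $(X,W):I\times\Omega\to\sC\times\sC_0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $(W^u)_{u\in I}$ is e.p.i., and for $\lambda$-a.e.\ $u$ the process $W^u$ is an $(\sF^u_t)$-Wiener process and $X^u$ is $(\sF^u_t)$-adapted. In particular, $X^u_0$ and $W^u$ are independent.
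\item The map $u\mapsto\sL_{X^u}$ is Lebesgue measurable and $\sL_{X^u_0}(dx)\,du=\bar\nu_0$. There is a Borel function $p\ge0$ on $E$ with $\sL_{X^u_t}(dx)\,du=p^u_t(x)\,dx\,du$ for all $t\in(0,T]$.
\item $(Kp)^u_t(X^u_t)$ is finite $dt\otimes(\lambda\boxtimes\P)$-a.e., and $\lambda\boxtimes\P$-a.s.
\[
X^u_t=X^u_0+\int_0^tb\big(s,X^u_s,(Kp)^u_s(X^u_s)\big)\,ds+\sqrt2\,W^u_t\qquad\forall t\in[0,T].
\]
\end{enumerate}
\end{definition}

\begin{definition}[Strong solution]\label{def.strong}
A strong solution with initial condition $(\nu^u_0)$ is a $\bar\nu_0\otimes P^W$-measurable map $F:\R^d\times I\times\sC_0\to\sC$ with two properties.
\begin{enumerate}[label=(\roman*)]
\item For $\bar\nu_0$-a.e.\ $(x,u)$, the process $F(x,u,\cdot)$ is adapted to the $P^W$-completed canonical filtration of $\sC_0$.
\item Let any Fubini extension with filtrations carry a measurable map $(X_0,W)$, where $W$ is as in Definition~\ref{def.weak}~(i) and, for $\lambda$-a.e.\ $u$, $X^u_0$ is $\sF^u_0$-measurable with law $\nu^u_0$. Then $X^u:=F(X^u_0,u,W^u)$ defines a weak solution with initial value $X_0$.
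\end{enumerate}
\end{definition}

\emph{Pathwise uniqueness} means that two weak solutions on the same Fubini extension, with the same $W$ and the same initial value, agree $\lambda\boxtimes\P$-a.s.

\subsection{Solutions to (GFPE)}
\begin{definition}\label{def.fpe}
A Borel function $p\ge0$ on $E$ solves \eqref{GFPE} with initial condition $(\nu_0^u)$ if each $p^u_t$ is a probability density, $Kp$ is finite a.e.\ on $\{p>0\}$, the curve $t\mapsto p^u_t(x)\,dx\,du$ is narrowly continuous on $(0,T]$ with limit $\bar\nu_0$ at $0$, and
\[
\int_E\big(\partial_t\varphi+\Delta_x\varphi+b(t,x,Kp)\cdot\nabla_x\varphi\big)\,p+\int\varphi(0,\cdot,\cdot)\,d\bar\nu_0=0
\]
for all $\varphi\in C_c^\infty([0,T)\times\R^d\times(0,1))$.
\end{definition}

\section{Main results}\label{sec.main}
Conditions (H1) and (H2) below are those of \cite{GPR}.
\begin{enumerate}[leftmargin=3.5em]
\item[(H0)] $b$ is bounded and Borel, and $r\mapsto b(t,x,r)$ is continuous for all $(t,x)$.
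\item[(H1)] $\nu^u_0(dx)=v^u_0(x)\,dx$ with $v_0\in L^\infty(\R^d\times I)$.
\item[(H2)] $\varphi\mapsto\langle K(\cdot),\varphi\rangle$ is a bounded operator on $L^1(I)$, and for some $\alpha_0\in(0,1]$
\[
\lim_{\kappa\to0}\int_I\|K(u+\kappa)-K(u)\|_\TV^{\alpha_0}\,du=0,
\]
where $K(u+\kappa):=K(u)$ if $u+\kappa\notin I$.
\item[(H2$'$)] For a.e.\ $u$, the measure $K(u)$ is absolutely continuous with respect to Lebesgue measure.
\end{enumerate}

\begin{remark}\label{rem.hyp}
\begin{enumerate}[label=(\roman*)]
\item (H2) implies (H2$'$), by Lemma~\ref{lem.kernel}. The converse fails. Every kernel \eqref{eq.graphon} satisfies (H2$'$), but for $G=1_{\{u+v\le1\}}$ one has $\int_IK(u,dv)\,du=\log(1/v)\,dv$, so the operator is unbounded on $L^1(I)$.
\item Versions do not matter. Under (H2$'$), changing $p$ on a null subset of $E$ changes $Kp$ only on a null set. By Definition~\ref{def.weak}~(ii), the triple $(t,X^u_t,u)$ almost never lies in a given null set. So we may use any Borel version of $p$ and of $Kp$, including the Lebesgue version chosen in \cite{GPR}. For the same reason we may change $b$ on a null set of $(t,x)$, so essential boundedness is enough in (H0).
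\end{enumerate}
\end{remark}

\subsection{Weak and strong solutions to (GMVSDE)}
\begin{theorem}\label{thm.weak}
Assume (H0), and either (H2) or (H2$\,'$). Then \eqref{GMVSDE} has a weak solution for every initial condition $(\nu^u_0)$. Its densities solve \eqref{GFPE} with the same initial condition, and $p^u_t\le C\,g_{2t}*\nu^u_0$ with $C=C(d,T,\|b\|_\infty)$.
\end{theorem}

This contains \cite[Theorem~3.2]{GPR}, which assumes (H0), (H1), (H2) and uniform H\"older continuity of $b$ in $r$.

\begin{theorem}\label{thm.strong}
In the setting of Theorem~\ref{thm.weak} there is a Borel strong solution $F$. The weak solution constructed there satisfies $X^u=F(X^u_0,u,W^u)$ $\lambda\boxtimes\P$-a.s.
\end{theorem}

\subsection{Uniqueness}
\begin{corollary}\label{cor.unique}
Assume (H0), (H1), (H2), and that $|b(t,x,r)-b(t,x,\bar r)|\le\ell|r-\bar r|$ for a constant $\ell$. Then every weak solution with initial condition $(\nu^u_0)$ satisfies $X^u=F(X^u_0,u,W^u)$ $\lambda\boxtimes\P$-a.s. In particular, pathwise uniqueness holds for this initial condition.
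\end{corollary}

In \cite[Corollary~3.5]{GPR} it is assumed in addition that $d\ge3$ and that $K$ is bounded on $L^2(I)$.

\section{A fixed point for the flux}\label{sec.fixed}

\begin{lemma}\label{lem.kernel}
(H2) implies (H2$\,'$).
\end{lemma}
\begin{proof}
Put $a_n(u):=n\int_0^{1/n}\|K(u+\kappa)-K(u)\|_\TV^{\alpha_0}\,d\kappa$. The integrand is jointly Borel, since the norm is a supremum over countably many continuous test functions. By (H2), $\int_Ia_n\,du\to0$, so Fatou's lemma gives $\liminf_na_n(u)=0$ for a.e.\ $u$.

Fix such a $u<1$, and then any Borel null set $A\subset I$. As $1_A=0$ in $L^1(I)$, we have $K(u+\kappa,A)=0$ for a.e.\ $\kappa\in(0,1-u)$. Hence $K(u,A)^{\alpha_0}\le a_n(u)$ for all large $n$, and so $K(u,A)=0$.
\end{proof}

From now on we assume (H0) and (H2$'$). Fix $L>0$ with $|b|\le L$, and put $c:=2^{d/2}$. From $g_t=c\,e^{-|x|^2/(8t)}g_{2t}$ and $\nabla g_t=-\frac{x}{2t}g_t$ we get
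\begin{equation}\label{eq.heat}
g_t\le c\,g_{2t},\qquad|\nabla g_t|\le c\,t^{-1/2}g_{2t}.
\end{equation}
Let $\gamma:=4\pi c^2L^2$, so that
\begin{equation}\label{eq.gamma}
cL\int_0^\infty s^{-1/2}e^{-\gamma s}\,ds=\tfrac12,
\end{equation}
and define the majorant
\[
h^u_t:=2c\,e^{\gamma t}\,g_{2t}*\nu^u_0 .
\]
It is positive and Borel on $E$, and bounded in $(x,u)$ for each $t>0$. By \eqref{eq.heat} and the semigroup property, $|\nabla g_{t-s}|*h^u_s\le c\,(t-s)^{-1/2}e^{-\gamma(t-s)}h^u_t$. Therefore, everywhere on $E$,
\begin{equation}\label{eq.major}
g_t*\nu^u_0\le\tfrac12h^u_t,\qquad L\int_0^t|\nabla g_{t-s}|*h^u_s\,ds\le\tfrac12h^u_t .
\end{equation}

\begin{proposition}\label{prop.fixed}
There is a Borel function $p:E\to\R$ with $|p|\le h$ such that, with $B^u_t(x):=b(t,x,(Kp)^u_t(x))$, for all $u$ outside a Borel null set $N$,
\begin{equation}\label{eq.duhamel}
p^u_t=g_t*\nu^u_0-\int_0^t\nabla g_{t-s}*(B^u_s\,p^u_s)\,ds\qquad\forall t\in(0,T].
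\end{equation}
\end{proposition}
\begin{proof}
Replacing $K(u)$ by $0$ on a Borel null set, which we include in $N$, we may assume that every $K(u)$ has a density $k_u\in L^1(I)$.

\smallskip\noindent\textbf{The map.}
We look for the flux in the form $h\theta$, with $\theta$ in the ball
\[
\Theta:=\{\theta\in L^\infty(E;\R^d):|\theta|\le L\}.
\]
This set is convex. In the weak-$*$ topology it is compact, and metrizable because $L^1(E)$ is separable. For a Borel function $\theta$ with $|\theta|\le L$, put
\[
p[\theta]^u_t:=g_t*\nu^u_0-\int_0^t\nabla g_{t-s}*(h^u_s\theta^u_s)\,ds,\qquad\rho[\theta]:=p[\theta]/h,
\]
\[
B[\theta]^u_t(x):=b\big(t,x,(Kp[\theta])^u_t(x)\big),\qquad\Gamma\theta:=B[\theta]\,\rho[\theta].
\]
By \eqref{eq.major}, $|\rho[\theta]|\le1$. So all these functions are defined everywhere and Borel, and $|\Gamma\theta|\le L$.

\smallskip\noindent\textbf{Continuity.}
Let $\theta_n\to\theta$ weakly-$*$, and abbreviate $\rho_n:=\rho[\theta_n]$, $\rho:=\rho[\theta]$. For each fixed $(t,x)$ and each $f\in L^1(I)$,
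\begin{equation}\label{eq.key}
\int_If(v)\,(\rho_n-\rho)^v_t(x)\,dv=-\int_E\psi\cdot(\theta_n-\theta)\longrightarrow0,
\end{equation}
because the function
\[
\psi(s,y,v):=1_{\{s<t\}}\,f(v)\,\nabla g_{t-s}(x-y)\,\frac{h^v_s(y)}{h^v_t(x)}
\]
is integrable: \eqref{eq.major} gives $\|\psi\|_{L^1(E)}\le\|f\|_{L^1(I)}/(2L)$.

We use \eqref{eq.key} twice. The choice $f(v)=k_u(v)h^v_t(x)$ shows that $Kp[\theta_n]\to Kp[\theta]$ at every point of $E$. By (H0), $B[\theta_n]\to B[\theta]$ pointwise. Now, for $\chi\in L^1(E;\R^d)$,
\[
\int_E\chi\cdot(\Gamma\theta_n-\Gamma\theta)=\int_E\chi\cdot\big(B[\theta_n]-B[\theta]\big)\rho_n+\int_E(\chi\cdot B[\theta])\,(\rho_n-\rho).
\]
The first term tends to $0$ by dominated convergence. In the second, the integral over the label tends to $0$ for a.e.\ $(t,x)$ by \eqref{eq.key}, and it is dominated by $2L\int_I|\chi(t,x,v)|\,dv$. So this term tends to $0$ too, and $\Gamma\theta_n\to\Gamma\theta$ weakly-$*$.

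Taking for $(\theta_n)$ a constant sequence equal to $\theta$ a.e., we see also that $\Gamma$ respects equality a.e. Thus $\Gamma$ is a continuous map $\Theta\to\Theta$.

\smallskip\noindent\textbf{Conclusion.}
By the Schauder--Tychonoff theorem (Theorem~\ref{thm.ST}) there is $\theta$ with $\Gamma\theta=\theta$ a.e. Set $p:=p[\theta]$. Then $h\theta=Bp$ a.e.\ on $E$. Hence, for a.e.\ $u$, we have $h^u\theta^u=B^up^u$ a.e.\ on $(0,T]\times\R^d$. For these $u$, the definition of $p[\theta]$ is \eqref{eq.duhamel}.
\end{proof}

\section{Proof of Theorem~\ref{thm.weak}}\label{sec.weak}
Let $p$, $B$ and $N$ be as in Proposition~\ref{prop.fixed}, and consider the ordinary SDE
\begin{equation}\label{eq.frozen}\tag{SDE$_u$}
X_t=X_0+\int_0^tB^u_s(X_s)\,ds+\sqrt2\,W_t,\qquad t\in[0,T].
\end{equation}
We call $(X,W)$ a solution if this identity holds a.s.\ and $W$ is a Wiener process for the filtration generated by $(X,W)$. This property depends only on the law of $(X,W)$.

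\medskip\noindent\textbf{Step 1: Solving the frozen equation.}
On $(\sC_0,P^W)$ put $Y_t:=x+\sqrt2\,w_t$ and $H_t:=B^u_t(Y_t)/\sqrt2$. Let $Q^{x,u}$ be the law of $(Y,\,w-\int_0^\cdot H_s\,ds)$ under the probability measure
\[
\exp\Big(\int_0^TH_s\cdot dw_s-\frac12\int_0^T|H_s|^2\,ds\Big)\,P^W .
\]
By Girsanov's theorem, $Q^{x,u}$ is the law of a solution to \eqref{eq.frozen} starting at $x$. By Theorem~\ref{thm.SY} and Fubini's theorem, it is Borel in $(x,u)$. Hence
\[
Q^u:=\int_{\R^d}Q^{x,u}\,\nu^u_0(dx)
\]
is Borel in $u$, and is the law of a solution with initial law $\nu^u_0$.

\medskip\noindent\textbf{Step 2: Its marginals are $p^u_t$.}
Let $u\notin N$, and let $\mu_t$ be the law of $X_t$ under $Q^u$. For $\varphi\in C_c^\infty(\R^d)$, It\^o's formula for $s\mapsto(g_{t-s}*\varphi)(X_s)$ gives
\begin{equation}\label{eq.ito}
\langle\mu_t,\varphi\rangle=\langle\nu^u_0,g_t*\varphi\rangle+\int_0^t\big\langle\mu_s,B^u_s\cdot(\nabla g_{t-s}*\varphi)\big\rangle\,ds .
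\end{equation}
Integrating \eqref{eq.duhamel} against $\varphi$ shows that the signed measures $p^u_t\,dx$ satisfy the same identity. Put $\eta_t:=\mu_t-p^u_t\,dx$ and $D:=\sup_{0<t\le T}e^{-\gamma t}\|\eta_t\|_\TV$, which is finite since $|p|\le h$. For $|\varphi|\le1$, \eqref{eq.heat} and \eqref{eq.gamma} give
\[
|\langle\eta_t,\varphi\rangle|\le cL\int_0^t(t-s)^{-1/2}\,De^{\gamma s}\,ds\le\tfrac12De^{\gamma t}.
\]
So $D\le D/2$, that is, $\mu_t=p^u_t\,dx$ for all $t\in(0,T]$.

\medskip\noindent\textbf{Step 3: Assembling the labels.}
Theorem~\ref{thm.SZ}, applied to $u\mapsto Q^u$, provides a Fubini extension and a measurable e.p.i.\ family $(X^u,W^u)_{u\in I}$ with laws $Q^u$. Let $(\sF^u_t)$ be the usual augmentation of the filtration generated by $(X^u,W^u)$.

Replace $p^u_t$ by $|p^u_t|$ for $u\notin N$, and by $g_t*\nu^u_0$ for $u\in N$. By Step~2 this changes $p$ only on a null set, which is harmless by Remark~\ref{rem.hyp}~(ii). Now every $p^u_t$ is a probability density, $p\le h$, and $Kp$ is finite everywhere. In Definition~\ref{def.weak}, (i) holds by Step~1 and the construction, and (ii) holds by Steps~1 and~2. Finally, (iii) is \eqref{eq.frozen}, because $B=b(\cdot,\cdot,Kp)$ a.e.

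To obtain \eqref{GFPE}, apply It\^o's formula to $\varphi(t,X^u_t,u)$, take expectations and integrate over $u$. Narrow continuity follows from the continuity of the paths and dominated convergence.\qed

\section{Proof of Theorem~\ref{thm.strong}}\label{sec.strong}
By Theorem~\ref{thm.V}, for each $(x,u)$ there is an adapted map $\Phi^{x,u}:\sC_0\to\sC$ such that every solution to \eqref{eq.frozen} starting at $x$ satisfies $X=\Phi^{x,u}(W)$ a.s. We need a version that is jointly measurable in $(x,u,w)$.

Under the measure $\bar\nu_0(dx,du)\,Q^{x,u}(dz,dw)$, the triple $(x,u,w)$ has law $\bar\nu_0\otimes P^W$. Let $q(x,u,w;dz)$ be a Borel regular conditional law of $z$ given this triple. Testing on a countable generating $\pi$-system shows that, for $\bar\nu_0$-a.e.\ $(x,u)$,
\[
Q^{x,u}(dz,dw)=q(x,u,w;dz)\,P^W(dw).
\]
For these $(x,u)$, $q(x,u,w;\cdot)$ is the Dirac mass at $\Phi^{x,u}(w)$ for $P^W$-a.e.\ $w$. Define $F(x,u,w):=z$ if $q(x,u,w;\cdot)=\delta_z$, and $F(x,u,w):=0$ if $q(x,u,w;\cdot)$ is not a Dirac mass. Then $F$ is Borel, since $z\mapsto\delta_z$ is a homeomorphism onto a closed subset of $\sP(\sC)$. Moreover,
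\begin{equation}\label{eq.F}
F(x,u,\cdot)=\Phi^{x,u}\quad P^W\text{-a.s.}
\end{equation}
for $\bar\nu_0$-a.e.\ $(x,u)$. This proves Definition~\ref{def.strong}~(i).

Fix $u$ such that \eqref{eq.F} holds for $\nu^u_0$-a.e.\ $x$; almost every $u$ qualifies. Conditioning on $X_0$, we see that
\begin{equation}\label{eq.rep}
X=F(X_0,u,W)\ \text{ a.s., for every solution to \eqref{eq.frozen} with initial law }\nu^u_0 .
\end{equation}
This gives the last assertion of the theorem.

Now let $(X_0,W)$ be as in Definition~\ref{def.strong}~(ii), and put $X^u:=F(X^u_0,u,W^u)$. This is jointly measurable because $F$ is Borel. For $\lambda$-a.e.\ $u$, the pair $(X^u_0,W^u)$ has law $\nu^u_0\otimes P^W$. By \eqref{eq.F}, $X^u$ then starts at $X^u_0$, and $(X^u,W^u)$ has law $Q^u$.

To check adaptedness, let $w\oplus_tw'$ be the path that follows $w$ up to time $t$ and the increments of $w'$ afterwards. Since $\Phi^{x,u}$ is adapted, \eqref{eq.F} and Fubini's theorem provide, for each $t$, a fixed $w'$ with $X^u_t=F(X^u_0,u,W^u\oplus_tw')(t)$ a.s. The right-hand side is $\sF^u_t$-measurable. So $(X,W)$ is a weak solution, as in Step~3 of Section~\ref{sec.weak}.\qed

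\section{Proof of Corollary~\ref{cor.unique}}\label{sec.unique}
Let $p$ and $B$ be as above. By (H1), $|p|\le h\le M$ a.e.\ for a constant $M$. Let $(\bar X,\bar W)$ be any weak solution with the same initial condition, with density $\bar p$ and drift $\bar B=b(\cdot,\cdot,K\bar p)$. Write $\|\cdot\|_1$ for the norm of $L^1(\R^d\times I)$, and $\|K\|$ for the operator norm in (H2). Since $Bp-\bar B\bar p=(B-\bar B)p+\bar B(p-\bar p)$,
\[
\|B_sp_s-\bar B_s\bar p_s\|_1\le L'\|p_s-\bar p_s\|_1,\qquad L':=\ell M\|K\|+L .
\]
Both solutions satisfy \eqref{eq.ito}, each with its own drift. Use test functions $\varphi(\cdot,u)$ with $\varphi\in C_c^\infty(\R^d\times(0,1))$ and $|\varphi|\le1$, integrate over $u$, and subtract. Taking the supremum over $\varphi$ gives
\[
\|p_t-\bar p_t\|_1\le cL'\int_0^t(t-s)^{-1/2}\|p_s-\bar p_s\|_1\,ds .
\]
The argument of Step~2 in Section~\ref{sec.weak}, with $4\pi c^2L'^2$ in place of $\gamma$, yields $\bar p=p$ a.e. By Remark~\ref{rem.hyp}~(ii), $(\bar X^u,\bar W^u)$ therefore solves \eqref{eq.frozen} for $\lambda$-a.e.\ $u$, and \eqref{eq.rep} applies.\qed

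\appendix
\section*{Appendix}
\section{Classical results}

\begin{theorem}[{Schauder--Tychonoff, \cite[Theorem~5.28]{Rudin}}]\label{thm.ST}
Every continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
\end{theorem}

\begin{theorem}[{Stochastic integrals with a parameter, \cite{SY}}]\label{thm.SY}
Let $w$ be a Wiener process on a stochastic basis $(\Omega,\sF,\P;(\sF_t))$, and let $(S,\mathcal S)$ be a measurable space. Let $(a,t,\omega)\mapsto H^a_t(\omega)\in\R^d$ be bounded and measurable for the product of $\mathcal S$ and the predictable $\sigma$-algebra. Then there is an $\mathcal S\otimes\sF$-measurable function which, for every $a\in S$, is a version of $\int_0^TH^a_t\cdot dw_t$.
\end{theorem}

The next theorem is not used for Theorem~\ref{thm.weak}. We state it in the functional form given by the Yamada--Watanabe theorem \cite[Section~5.3.D]{KS}.

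\begin{theorem}[{Veretennikov, \cite[Theorem~1]{Ver}}]\label{thm.V}
Let $\beta:[0,T]\times\R^d\to\R^d$ be bounded and Borel, and let $x\in\R^d$. There is a Borel map $\Phi:\sC_0\to\sC$, adapted to the $P^W$-completed canonical filtration, such that every weak solution of $dX_t=\beta(t,X_t)\,dt+\sqrt2\,dW_t$, $X_0=x$, satisfies $X=\Phi(W)$ a.s.
\end{theorem}

\section{On Fubini extensions}\label{app.fubini}
The following notions are due to Sun \cite{Sun}. Let $(I,\sI,\lambda)$ and $(\Omega,\sF,\P)$ be complete probability spaces. A \emph{Fubini extension} $(I\times\Omega,\sI\boxtimes\sF,\lambda\boxtimes\P)$ is a probability space extending their product on which Fubini's theorem remains valid: for each integrable function, both iterated integrals exist and equal its integral. A family $(f^u)_{u\in I}$ of random variables is \emph{essentially pairwise independent} if, for $\lambda$-a.e.\ $u$, the variables $f^u$ and $f^v$ are independent for $\lambda$-a.e.\ $v$.

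\begin{theorem}[{\cite[Theorem~1]{SZ}, \cite[Theorem~1]{ACL}}]\label{thm.SZ}
Let $S$ be a Polish space. There is a Fubini extension, with $(I,\sI,\lambda)$ extending the Lebesgue unit interval, that has the following property. For every measurable map $u\mapsto Q^u\in\sP(S)$ there is an $\sI\boxtimes\sF$-measurable $f:I\times\Omega\to S$ such that $(f^u)_{u\in I}$ is e.p.i.\ and $f^u$ has law $Q^u$ for all $u$.
\end{theorem}

\end{document}
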